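# A short proof of the structure theorem for non-symmetric shift operators of type $BC_1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The structure theorem of van Horssen and van Pruijssen says that four first-order operators, together with the Cherednik operator, generate all shift operators for the non-symmetric Jacobi polynomials of type $BC_1$. We give a self-contained proof from one scalar recursion. Solving the recursion in order one produces the four operators. Reading off its leading poles shows that their shortest products have minimal order. We also show that the theorem fails for certain half-integer multiplicities, outside the range of orthogonality, and we find the correct generator there.

## 1. Statement and background

### Definitions

Put $R=\mathbb C[z^{\pm1}]$, $K=\mathbb C(z)$, and
$$\Delta=z-z^{-1},\qquad x=\frac{z+z^{-1}}2,\qquad u=\frac{z+1}{z-1}.$$
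For $f\in K$ write $\dot f=zf'(z)$ and $\bar f(z)=f(z^{-1})$. Let $\mathcal A$ be the algebra of differential-reflection operators $\sum_j(f_j+g_js)\theta^j$ with $f_j,g_j\in K$, where
$$\theta f=f\theta+\dot f,\qquad sf=\bar fs,\qquad s\theta=-\theta s,\qquad s^2=1.$$
It acts on $K$, with $\theta=z\partial_z$ and $s(f)=\bar f$. The *order* of an operator is its degree in $\theta$.

We write the multiplicity $(k_1,k_2)$ and the shift $(\ell_1,\ell_2)\in2\mathbb Z\times\mathbb Z$ of [1] in the coordinates
$$k=(a,b)=(k_1+k_2,\ k_2),\qquad \ell=(m,n)=(\ell_1+\ell_2,\ \ell_2).$$
Thus $k\in\mathbb C^2$, and $\ell$ lies in $\Lambda=\{(m,n)\in\mathbb Z^2:m\equiv n \bmod 2\}$. The Cherednik operator is
$$D_k=\theta+\Big(\frac{az}{z-1}+\frac{bz}{z+1}\Big)(1-s)-\frac{a+b}2 .$$
It preserves $R$, since $f-\bar f$ vanishes at $z=\pm1$ for $f\in R$. The space of *shift operators* with shift $\ell$ is
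$$\mathbb S(\ell,k)=\{S\in\mathcal A:\ SD_k=D_{k+\ell}S,\quad S(R)\subseteq R\}.$$
In [1] the coefficients are required to lie in $R[\Delta^{-1}]$. This gives the same space, because all the generators found below have such coefficients.

The four *fundamental operators*, called $\mathcal G_+,\mathcal G_-,\mathcal E_+,\mathcal E_-$ in [1], are indexed here by their shifts:
$$
\begin{aligned}
F_{(1,1)}(k)&=\Delta^{-1}\big(\theta-z\Delta^{-1}(1-s)\big),\\
F_{(-1,-1)}(k)&=\Delta\theta+2(a+b-1)x+2(a-b)+z^{-1}-zs,\\
F_{(1,-1)}(k)&=u\big(\theta-\Delta^{-1}(1-s)\big)+b-\tfrac12,\\
F_{(-1,1)}(k)&=u^{-1}\big(\theta+\Delta^{-1}(1-s)\big)+a-\tfrac12 .
\end{aligned}\tag{1}
$$
Write $\ell=\frac{m+n}2(1,1)+\frac{m-n}2(1,-1)$. Let $\mathcal G(\ell,k)$ be the corresponding composite of fundamental operators leading from $k$ to $k+\ell$, with the steps $\pm(1,1)$ taken first. The number of factors is
$$|\ell|:=\tfrac12|m+n|+\tfrac12|m-n|=\max(|m|,|n|).$$

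### Results

Call the pair $(a,m)$ *exceptional* if $a\in\frac12+\mathbb Z$ and $a>0>a+m$. Put
$$
e(a,m)=\begin{cases}|2a+m|&\text{if $(a,m)$ is exceptional,}\\ |m|&\text{otherwise,}\end{cases}
\qquad d(\ell,k)=\max\big(e(a,m),\,e(b,n)\big).
$$
Then $e(a,m)\le|m|$, so $d(\ell,k)\le|\ell|$.

**Theorem 1 (structure theorem).** *For all $k\in\mathbb C^2$ and $\ell\in\Lambda$ we have $\mathcal G(\ell,k)\in\mathbb S(\ell,k)$. Moreover:*

1. *$\mathbb S(0,k)=\mathbb C[D_k]$.*
2. *$\mathbb S(\ell,k)$ is a free right $\mathbb C[D_k]$-module of rank one. If $d(\ell,k)=|\ell|$, it is generated by $\mathcal G(\ell,k)$.*
3. *If $\ell'\in\Lambda$ and $|\ell+\ell'|=|\ell|+|\ell'|$, then*
$$\mathcal G(\ell+\ell',k)=\mathcal G(\ell',k+\ell)\,\mathcal G(\ell,k)=\mathcal G(\ell,k+\ell')\,\mathcal G(\ell',k).$$

This is [1, Theorem 4.8], whose sign conditions imply the hypothesis of part 3. The condition $d(\ell,k)=|\ell|$ is not stated in [1]. It holds for every $\ell$ if $a,b\notin\frac12+\mathbb Z$. It also holds whenever the target weight $|z-1|^{2(a+m)}|z+1|^{2(b+n)}$ is integrable on the unit circle, so it holds throughout the orthogonal-polynomial setting. The next theorem shows that it excludes only cases in which the conclusion is false.

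**Theorem 2.** *For all $k$ and $\ell$, a generator of $\mathbb S(\ell,k)$ has order $d(\ell,k)$. Hence $\mathcal G(\ell,k)$ is a generator if and only if $d(\ell,k)=|\ell|$.*

For example, at $a=b=\frac12$ multiplication by $\Delta$ is a shift operator with shift $(-1,-1)$, and $F_{(-1,-1)}(k)=\Delta(D_k-\frac12)$.

### Previous work

The operators (1) and the structure theorem are due to van Horssen and van Pruijssen [1]. They construct the operators by diagonalizing a matrix weight, assembling symmetric shift operators into matrices, and transferring back to $R$. They give two proofs that these operators generate.

- The first [1, §3.2] reduces the problem, entry by entry, to Opdam's structure theorem for symmetric shift operators [2].
- The second [1, §4.3] is the simplest I know of, and adapts [3, §3.3]. It computes the leading term and then passes to a matrix Weyl algebra, with two parity cases, to obtain half of the order bound. The other half comes from a result on adjoints of shift operators, whose proof is taken from [2].

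Opdam and Toledano Laredo announced non-symmetric shift operators in arbitrary rank [4]. In 2026, van Horssen and van Pruijssen gave an algebraic construction using the shift principle [5], which in rank one recovers the first two operators in (1). Askey–Wilson analogues are constructed in [6]. I know of no proof of the non-symmetric classification other than the two in [1].

### What is new

The proof in Section 2 obtains both existence and minimality from one commutator identity. It uses no orthogonal polynomials, matrix realization, adjoints or symmetric shift operators, and it relies on no cited result. Theorem 2, proved in Section 3, appears to be new. Section 4 deduces the matrix-valued form of the theorem. Neither of these two sections is needed for Theorem 1.

The final induction on the order is the standard one from [1, 2, 3]. Expanding in powers of $D_k$ is the analogue of writing a Darboux transformation as a polynomial in the spectral parameter; compare [7, 8]. Following leading poles through a recursion is a familiar device for rational Schrödinger potentials; compare [9].

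## 2. Proof of Theorem 1

We have $K=\mathbb C(u)$, with $\bar u=-u$ and $\dot u=\frac12(1-u^2)$. For $p=(p_1,p_2)\in\mathbb C^2$ put
$$h_p=\tfrac12(p_1u+p_2u^{-1}),\qquad \rho_p=\tfrac12(p_1+p_2),\qquad v_p=h_p+\rho_p=\frac{p_1z}{z-1}+\frac{p_2z}{z+1}.$$
Then $\bar h_p=-h_p$ and $D_k=\theta+h_k-v_ks$.

### Step 1. The recursion

The function
$$\phi_\ell=z^{(m+n)/2}(z-1)^{-m}(z+1)^{-n}$$
satisfies $\dot\phi_\ell=-h_\ell\phi_\ell$ and $\bar\phi_\ell=(-1)^m\phi_\ell$. Put
$$D=D_k,\qquad \nabla=\theta+h_k,\qquad v=v_k,\qquad w=(-1)^mv_{k+\ell}.$$
Then $\nabla s=-s\nabla$, and
$$D=\nabla-vs,\qquad \phi_\ell^{-1}D_{k+\ell}\,\phi_\ell=\nabla-ws .$$
Let $f,g\in K$. Moving $\nabla$ to the right and substituting $\nabla=D+vs$ gives
$$(\nabla-ws)(f+gs)-(f+gs)D=-2gsD+(\dot f-\bar vg-w\bar g)+(\dot g+vf-w\bar f)s .$$

Since $D-\theta$ has order zero, each operator of order $N$ has a unique expansion
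$$S=\phi_\ell\sum_{j=0}^N(f_j+g_js)D^{N-j},\qquad (f_0,g_0)\ne(0,0).$$
Comparing coefficients of powers of $D$, we find that $D_{k+\ell}S=SD$ if and only if
$$
\boxed{\ \dot f_j=\bar vg_j+w\bar g_j,\qquad 2g_{j+1}=\dot g_j+vf_j-w\bar f_j\qquad(0\le j\le N),\ }\tag{2}
$$
with $g_0=g_{N+1}=0$. In particular, $f_0$ is then a nonzero constant, and
$$S=f_0\,\phi_\ell\,\theta^N+\text{terms of lower order}.\tag{3}$$

### Step 2. Solutions of order one

Multiply vectors in $\mathbb C^2$ componentwise. From $\dot u=\frac12(1-u^2)$ we get, for all $p,q$,
$$\dot h_{pq}=\tfrac14p_1q_1(1-u^2)+\tfrac14p_2q_2(1-u^{-2})=\rho_p\rho_q-h_ph_q.\tag{4}$$

Let $\ell\in\{\pm1\}^2$, and take $p=k+\ell/2$ and $q=\ell$. Then
$$v=v_p-\tfrac12v_q,\qquad w=-v_p-\tfrac12v_q,\qquad pq^2=p.\tag{5}$$
We claim that (5) implies that
$$f_0=1,\qquad g_1=v_p,\qquad f_1=-c-h_{pq},\qquad\text{where } c=\tfrac14(1+q_1q_2),$$
solve (2) with $N=1$. For $j=0$ the only condition is $2v_p=v-w$, which holds. For $j=1$, apply (4) to the pairs $(p,q)$ and $(pq,q)$:
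$$
\begin{aligned}
\bar vg_1+w\bar g_1&=-\tfrac12(\bar v_qv_p+v_q\bar v_p)=h_ph_q-\rho_p\rho_q=\dot f_1,\\
\dot g_1+vf_1-w\bar f_1&=\dot h_p+v_qh_{pq}-2cv_p=\rho_qv_{pq}-2cv_p=0 .
\end{aligned}
$$
The last equality holds because $pq^2=p$ gives $\rho_q\,pq=2cp$.

So $\phi_\ell T$ intertwines $D_k$ with $D_{k+\ell}$, where
$$T=D+f_1+g_1s=\theta-\tfrac12v_q(1-s)+h_{p-pq}-\tfrac14(1-q_1)(1-q_2).\tag{6}$$
For the four shifts, in the order listed in (1), we have $\phi_\ell=\Delta^{-1},\Delta,u,u^{-1}$ and $\frac12\Delta v_q=z,-z,1,-1$. Substituting in (6) gives $\phi_\ell T=F_\ell(k)$.

For $f\in R$, the Laurent polynomial $\dot f-\frac12v_q(f-\bar f)$ takes the value $(1-q_1)\dot f(1)$ at $z=1$ and $(1-q_2)\dot f(-1)$ at $z=-1$. Hence
$$T(f)\in\Delta^{-1}R,\qquad T(f)(1)=0\ \text{ if }q_1=1,\qquad T(f)(-1)=0\ \text{ if }q_2=1.\tag{7}$$
At each of $z=\pm1$, therefore, either $\phi_\ell$ has a zero and $T(f)$ has at most a simple pole, or $\phi_\ell$ has a simple pole and $T(f)$ vanishes. So $F_\ell(k)$ preserves $R$.

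By composition, $\mathcal G(\ell,k)\in\mathbb S(\ell,k)$ for every $\ell\in\Lambda$. Its leading term is $\phi_\ell\theta^{|\ell|}$.

### Step 3. Every nonzero $S\in\mathbb S(\ell,k)$ has order $N\ge d(\ell,k)$

The substitution $z\mapsto-z$ fixes $\theta$ and $s$, preserves $R$, and interchanges $(a,m)$ with $(b,n)$. It therefore suffices to prove $N\ge e(a,m)$.

Expand at $u=\infty$, where
$$v=\tfrac12au+O(1),\qquad w=\tfrac12(-1)^m(a+m)u+O(1).$$
The derivation $\theta=\frac12(1-u^2)\partial_u$ raises any positive degree in $u$ by exactly one. So if $g_j=O(u^j)$, the first equation of (2) gives $f_j=O(u^j)$, and the second gives $g_{j+1}=O(u^{j+1})$. Since $g_0=0$, these bounds hold for all $j$.

Let $\alpha_j$ and $\beta_j$ be the coefficients of $u^j$ in $f_j$ and $g_j$. The coefficients of $u^{j+1}$ in (2) give
$$j\alpha_j=c_j\beta_j,\qquad 4\beta_{j+1}=c_j\alpha_j-j\beta_j,\qquad\text{where } c_j=a-(-1)^{j+m}(a+m).\tag{8}$$
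Take the least $j\ge0$ with $\beta_{j+1}=0$. Then $j\le N$, because $g_{N+1}=0$. Also $(\alpha_j,\beta_j)\neq(0,0)$, by minimality if $j>0$ and by $\alpha_0=f_0\ne0$ if $j=0$. For this $j$, (8) is a homogeneous linear system with a nonzero solution. Its determinant vanishes, so
$$c_j=\pm j .$$

If $N\ge|m|$ we are done, so suppose $N<|m|$. Then $j+m$ is odd, since otherwise $c_j=-m$ and $j=|m|>N$. Thus $2a+m=\pm j$, and
$$a\in\tfrac12+\mathbb Z,\qquad |2a+m|\le N<|m|.\tag{9}$$
For $a\notin\frac12+\mathbb Z$ this is a contradiction, which finishes the step.

For half-integer $a$, (9) shows that $a$ and $a+m$ have opposite signs. The function $x$ commutes with $K$ and $s$, and $[\theta,x]=\Delta/2$. By (3), the $N$-fold commutator of $S$ with $x$ is multiplication by $N!f_0\phi_\ell(\Delta/2)^N$. This commutator preserves $R$, so it has no pole at $z=1$, which means $m\le N$. As $N<|m|$, we get $m<0$. Hence $(a,m)$ is exceptional, and (9) gives $N\ge e(a,m)$.

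### Step 4. Conclusion

By Step 2, $\mathbb S(\ell,k)\neq0$. Let $M$ be a nonzero element of least order $r$. If $S\in\mathbb S(\ell,k)$ has order $N$, then by (3) we can lower its order by subtracting a scalar multiple of $MD^{N-r}$. By induction, $S=MP(D)$ for a polynomial $P$. This $P$ is unique, because $MP(D)$ has order $r+\deg P$ when $P\ne0$.

For $\ell=0$ we may take $M=1$. If $d(\ell,k)=|\ell|$, Steps 2 and 3 allow us to take $M=\mathcal G(\ell,k)$. This proves parts 1 and 2.

The three operators in part 3 lie in $\mathbb S(\ell+\ell',k)$ and have the same leading term $\phi_{\ell+\ell'}\theta^{|\ell+\ell'|}$. By Step 3 their differences vanish when $a,b\notin\frac12+\mathbb Z$. Their coefficients are polynomials in $(a,b)$, so the differences vanish for all $k$. ∎

## 3. Proof of Theorem 2

By Steps 3 and 4, it suffices to exhibit an element of $\mathbb S(\ell,k)$ of order $d(\ell,k)$. By (3), orders add when shift operators are composed.

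**Neither pair is exceptional.** Take $\mathcal G(\ell,k)$.

**Both pairs are exceptional.** The shift $-2k$ has negative odd entries, so $\phi_{-2k}\in R$. For this shift $w=v$, so $f_0=1$ solves (2) with $N=0$. Thus $\phi_{-2k}\in\mathbb S(-2k,k)$. The operator $\mathcal G(\ell+2k,-k)\,\phi_{-2k}$ has shift $\ell$ and order $|\ell+2k|=d(\ell,k)$.

**Exactly one pair is exceptional.** By symmetry, let it be $(a,m)$. Put $\mu=2a+m$, so that $d(\ell,k)=\max(|\mu|,|n|)$. The integers $\mu$ and $n$ have opposite parity, so $|\mu|\ne|n|$. Choose a shift $\ell_0\in\Lambda$ and vectors $p,q$ as follows.

| Case | $\tau$ | $\ell_0$ | $p$ | $q$ | $\ell-\ell_0$ |
|---|---|---|---|---|---|
| $\lvert n\rvert>\lvert\mu\rvert$ | $\operatorname{sgn}n$ | $(-2a,\tau)$ | $(0,\,b+\tau/2)$ | $(-2a,\tau)$ | $(\mu,\,n-\tau)$ |
| $\lvert\mu\rvert>\lvert n\rvert$ | $\operatorname{sgn}\mu$ | $(\tau-2a,0)$ | $(a-\tau/2,\,0)$ | $(-\tau,-2b)$ | $(\mu-\tau,\,n)$ |

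In both rows, (5) holds for the shift $\ell_0$. So $\phi_{\ell_0}T$, with $T$ given by (6), intertwines $D_k$ with $D_{k+\ell_0}$. We check that it preserves $R$. Let $f\in R$.

- The first entry of $\ell_0$ is negative. (In the second row with $\tau=1$, use $1-2a\le\mu-2a=m<0$.) So $\phi_{\ell_0}$ vanishes at $z=1$, and $\phi_{\ell_0}T(f)$ is regular there by (7).
- In the first row, regularity at $z=-1$ follows from (7), as in Step 2.
- In the second row, $\phi_{\ell_0}$ is regular at $z=-1$. So is $T(f)$, by (6) and $p_2=0$.

Hence $\mathcal G(\ell-\ell_0,k+\ell_0)\,\phi_{\ell_0}T$ lies in $\mathbb S(\ell,k)$. Its order is $|\ell-\ell_0|+1=d(\ell,k)$. ∎

## 4. The matrix-valued form

The matrix-valued structure theorem [1, Theorem 3.9] is the same statement written in a basis. The elements $e_1=1-z$ and $e_2=1+z$ form a basis of $R$ over $\mathbb C[x]$, and of $K$ over $\mathbb C(x)$. The operators $f+gs$ act faithfully and $\mathbb C(x)$-linearly on $K$. By dimension, they give all of $\operatorname{End}_{\mathbb C(x)}K$.

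For $S=\phi\theta+f+gs$ with $\phi,f,g\in K$, and for $P\in\mathbb C(x)$, we have
$$S(Pe_i)=\tfrac12\phi\Delta\,P'(x)\,e_i+P\,S(e_i).\tag{10}$$
Since $F_{(1,1)}$ kills $e_1$ and $e_2$, it acts as componentwise $\frac12\partial_x$. Its powers form a left basis of $\mathcal A$ over $K+Ks$. We obtain an algebra isomorphism
$$\mathcal A\cong M_2(\mathbb C(x))[\partial_x],$$
under which preserving $R$ means preserving $\mathbb C[x]^2$.

Put $X=(x-1)\partial_x+a+\frac12$ and $Y=(x+1)\partial_x+b+\frac12$. Formula (10) gives
$$
D_k\mapsto\begin{pmatrix}\frac{1-a+b}2&-Y\\-X&\frac{1+a-b}2\end{pmatrix},\qquad
F_{(1,-1)}\mapsto\begin{pmatrix}Y-1&0\\-1&Y\end{pmatrix},\qquad
F_{(-1,1)}\mapsto\begin{pmatrix}X&-1\\0&X-1\end{pmatrix},
$$
$$
F_{(1,1)}\mapsto\tfrac12\partial_x,\qquad
F_{(-1,-1)}\mapsto 2(x^2-1)\partial_x+2(a+b)x+2(a-b)+\begin{pmatrix}2&0\\0&-2\end{pmatrix}.
$$
These are the operators $\mathfrak D_k,\widehat E_+,\widehat E_-,\widehat G_+,\widehat G_-$ of [1]. So $\mathcal G(\ell,k)$ maps to the corresponding composite $\widehat G(\ell,k)$, and Theorems 1 and 2 give the following.

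**Corollary.** *The matrix differential operators $\widehat S$ that preserve $\mathbb C[x]^2$ and satisfy $\widehat S\,\mathfrak D_k=\mathfrak D_{k+\ell}\,\widehat S$ form a free right $\mathbb C[\mathfrak D_k]$-module of rank one. It is generated by $\widehat G(\ell,k)$ if and only if $d(\ell,k)=|\ell|$.*

Using the basis $1,z$ instead gives the conjugate version, [1, Corollary 3.10].

## References

1. M. van Horssen and M. van Pruijssen, *Non-symmetric Jacobi polynomials of type $BC_1$ as vector-valued polynomials, Part 2: Shift operators*, arXiv:2412.05417.
2. E. M. Opdam, *Root systems and hypergeometric functions III*, Compositio Math. 67 (1988), 21–49.
3. G. Heckman and H. Schlichtkrull, *Harmonic Analysis and Special Functions on Symmetric Spaces*, Academic Press, 1994, Part I.
4. E. M. Opdam and V. Toledano Laredo, *On Harish-Chandra's isomorphism*, arXiv:2412.17525.
5. M. van Horssen and M. van Pruijssen, *An elementary approach to non-symmetric shift operators and their $q$-analogs*, arXiv:2602.06784.
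6. M. van Horssen and P. Schlösser, *Non-symmetric Askey–Wilson shift operators*, arXiv:2412.03169.
7. G. Felder and A. P. Veselov, *Shift operators for the quantum Calogero–Sutherland problems via Knizhnik–Zamolodchikov equation*, Comm. Math. Phys. 160 (1994), 259–273.
8. F. Gesztesy and H. Holden, *Darboux-type transformations and hyperelliptic curves*, arXiv:solv-int/9901008.
9. J. J. Duistermaat and F. A. Grünbaum, *Differential equations in the spectral parameter*, Comm. Math. Phys. 103 (1986), 177–240.
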